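\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\Prim{\operatorname{Prim}}
\def\Orc{\operatorname{Orc}}
\def\cOrc{\overline{\operatorname{Orc}}}
\def\osc{\operatorname{osc}}
\def\im{\operatorname{im}}
\def\Hom{\operatorname{Hom}}
\def\tr{\operatorname{tr}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\BB{\mathbb{B}}
\def\Sph{\mathbb{S}}
\def\g{\mathfrak{g}}
\def\EE{\mathcal{E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Inner derivations and nilpotent Lie groups]{Norms of inner derivations for nilpotent Lie groups: finiteness, universality and undecidability.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} Let $G$ be a simply connected nilpotent Lie group. We prove that the derivation constant $K(M(C^*(G)))$ is finite if and only if the Glimm relation can be obtained from the coadjoint orbit relation by finitely many compositions and closures. This always holds for two-step groups, but it fails for a three-step group of dimension nine. The three-step groups are in fact universal. Every compact semialgebraic graph embeds, with its distances doubled, in the inseparability graph of the dual of such a group, and the derivation constant is then comparable with the supremum of the diameters of the components of the graph. It follows that, in every sufficiently large fixed dimension, no algorithm can decide from rational structure constants whether $K(M(C^*(G)))$ is finite.

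\section{Introduction.}

Let $A$ be a $C^*$-algebra with centre $Z(A)$, and for $a\in A$ let $D(a,A)$ be the inner derivation $x\mapsto ax-xa$. An element close to the centre induces a small derivation. The \emph{derivation constant} $K(A)\in[0,\infty]$ measures how far the converse is true: it is the best constant in the inequality
$$d(a,Z(A))\le K(A)\Vert D(a,A)\Vert\qquad(a\in A)$$
\cite{KLR,RJA}. The best constant for self-adjoint elements is written $K_s(A)$, and $K_s(A)\le K(A)\le 2K_s(A)$. By the open mapping theorem, $K(A)$ is finite exactly when the inner derivations of $A$ form a norm-closed set.

For unital algebras these constants are governed by the failure of the Hausdorff property in the primitive ideal space $\Prim(A)$. Join two primitive ideals by an edge if they do not have disjoint neighbourhoods. The \emph{connecting order} $\Orc(A)$ is the supremum of the diameters of the components of this graph, and Somerset \cite{Som} proved that $K_s(A)=\frac12\Orc(A)$ when $A$ is unital and non-commutative. The small values of $K(A)$ were studied in \cite{Some,ASom}.

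\medskip

Archbold, Kaniuth and Somerset \cite{AKSI,AKSII} took up the problem of determining $K(M(A))$, where $M(A)$ is the multiplier algebra of a non-unital algebra $A$. Their aim was to compute $K(M(C^*(G)))$ for locally compact groups $G$ whose duals are understood as topological spaces. They obtained the value $1$ for several groups, among them $SL(2,\R)$ and $SL(2,\C)$, and the value $\frac12\lceil N/2\rceil$ for the motion group $\R^N\rtimes SO(N)$ with $N\ge3$. They also showed that
$$\Orc(A)\le\Orc(M(A))\le\Orc(A)+2$$
if $A$ is $\sigma$-unital and the neighbours of each closed subset of $\Prim(A)$ form a closed set \cite[Section 7]{AKSII}. These results raise some basic questions. Is $K(M(C^*(G)))$ finite for every connected Lie group? When it is finite, is it bounded in terms of the dimension? Can it be computed once the topology of $\widehat G$ is known?

The simply connected nilpotent Lie groups are the natural test case, since by the theorems of Kirillov and Brown \cite{Kir,Brown} the dual of such a group is the space of coadjoint orbits. Separation in these duals was investigated in \cite{AKSS}, and the limit sets for the thread-like groups in \cite{ALS}. The closure of the orbit relation has also been studied in invariant theory; see \cite{DK}. In this paper we characterize the finiteness of $K(M(C^*(G)))$ for all simply connected nilpotent Lie groups, and we show that the answer to each of the three questions is no.

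\medskip

In Section 3 we show that, for every separable $C^*$-algebra $A$, the constant $K_s(M(A))$ is within $1$ of the constant in a commutative approximation problem (Theorem~\ref{transfer}). No hypothesis on $\Prim(A)$ is needed. In Section 4 we solve this problem for coadjoint actions of nilpotent groups. We introduce a constant $\cOrc(G)$, defined like the connecting order except that closures are taken along the way, and prove in Theorem~\ref{criterion} that
$$\tfrac12\cOrc(G)-1\le K_s(M(C^*(G)))\le(2\dim G+1)\cOrc(G)+1.$$
For two-step groups this gives a finite bound depending only on the dimension (Theorem~\ref{twostep}). In Section 6 we exhibit a three-step group of dimension nine for which
$$\Orc(C^*(G))=K(M(C^*(G)))=\infty.$$
We know of no earlier example of a connected Lie group for which either constant is infinite.

\medskip

Our main result, Theorem~\ref{universal}, shows that this example is part of a universality phenomenon, of the kind found by Mn\"ev \cite{Mnev} for configuration spaces. \emph{For every compact semialgebraic graph $\Gamma$ there is a three-step nilpotent Lie group $G$ and an embedding $x\mapsto\pi_x$ of the vertex space in $\widehat G$ such that}
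$$d(\pi_x,\pi_y)=2d_\Gamma(x,y)\qquad\text{\emph{and}}\qquad\Delta(\Gamma)-1\le K(M(C^*(G)))\le C\Delta(\Gamma).$$
Here $d$ and $d_\Gamma$ are the graph distances, $\Delta(\Gamma)$ is the supremum of the diameters of the components of $\Gamma$, and $C$ depends only on $\dim G$. The upper bound requires control of the whole dual, including the part which has nothing to do with $\Gamma$, and this accounts for most of the work in Section 7.

In Section 8 we combine this with Hooper's theorem on Turing machines. \emph{In every sufficiently large fixed dimension, the set of rational three-step nilpotent Lie brackets for which $K(M(C^*(G)))<\infty$ is recursively enumerable but not recursive} (Theorem~\ref{undecidable}). Thus the criterion of Section 4 cannot be replaced by a decidable one, and no computable function of the structure constants bounds the finite values of the derivation constant.

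\section{Preliminaries.}

By a \emph{graph} on a set $X$ we mean a reflexive symmetric relation $R\subseteq X\times X$. We write $R^n$ for its $n$-fold composition and $d_R$ for the graph distance, which is infinite between different components. Let $\Delta(R)$ be the supremum of $1$ and the finite values of $d_R$. Thus $\Delta(R)\le n$ if and only if $R^n$ is transitive.

For $P,Q\in\Prim(A)$ write $P\sim Q$ if every neighbourhood of $P$ meets every neighbourhood of $Q$. We denote the distance in this graph by $d$, and $\Orc(A)=\Delta(\sim)$. The \emph{Glimm relation} $P\approx Q$ means that every bounded continuous function on $\Prim(A)$ takes the same value at $P$ and $Q$.

\medskip

An irreducible representation of $A$ with kernel $P$ extends to $M(A)$, and we write $a_P$ for the image of $a\in M(A)$. Then $\Vert a\Vert=\sup_P\Vert a_P\Vert$, and $P\mapsto\Vert a_P\Vert$ is lower semi-continuous. For self-adjoint $a$, let $a^-(P)$ and $a^+(P)$ be the least and greatest points of the spectrum of $a_P$. It follows that $a^-$ is upper and $a^+$ is lower semi-continuous. Stampfli's theorem for primitive algebras \cite[Theorem 5]{Stam} gives
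\begin{equation}\label{stampfli}
\Vert D(a,M(A))\Vert=\sup\{a^+(P)-a^-(P):P\in\Prim(A)\}.
\end{equation}
The Dauns--Hofmann theorem identifies $Z(M(A))$ with $C^b(\Prim(A))$ in such a way that $z_P=z(P)1$. In computing the distance from a self-adjoint element to the centre, only real-valued functions need be considered.

\medskip

All our Lie groups are connected, simply connected and nilpotent. For such a group $G$, with Lie algebra $\g$, we identify $\widehat G$ with $\Prim(C^*(G))$. The Kirillov map $q:\g^*\to\widehat G$ is a continuous open surjection whose fibres are the coadjoint orbits \cite{Kir,Brown}. Let $R_G$ be the closure in $\g^*\times\g^*$ of the orbit relation. Since $q$ is continuous and open,
\begin{equation}\label{RG}
q(\ell)\sim q(\ell')\iff(\ell,\ell')\in R_G,
\end{equation}
and hence $\Orc(C^*(G))=\Delta(R_G)$.

\medskip

A subset of $\R^N$ is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities, and a map is semialgebraic if its graph is. We use the following standard facts \cite{BCR,vdD}, with the convention that $\dim\emptyset=-1$.
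\begin{enumerate}
\item[(S1)] A set defined from semialgebraic sets by a first-order formula is semialgebraic. The truth of a first-order sentence about the ordered field $\R$, with rational coefficients, is decidable.
\item[(S2)] Semialgebraic bijections preserve dimension. A semialgebraic set is not a countable union of semialgebraic sets of smaller dimension (by Baire's theorem).
\item[(S3)] If $T\ne\emptyset$ is semialgebraic then $\dim(\overline T\setminus T)<\dim T$, and the points of discontinuity of a semialgebraic map on $T$ form a set of dimension less than $\dim T$.
\item[(S4)] A semialgebraic equivalence relation has a semialgebraic \emph{selector}, that is, a map $s$ which is constant on classes and such that $s(x)$ is equivalent to $x$.
\item[(S5)] A closed semialgebraic set is a finite union of sets of the form $\{f_1\ge0,\dots,f_l\ge0\}$ with the $f_i$ polynomials.
\end{enumerate}
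The coadjoint action is polynomial in exponential coordinates, so $R_G$ is semialgebraic by (S1).

We shall need two further results. The first is due to Brumfiel \cite{Bru} (see also \cite[Chapter 10]{vdD}) and the second to Matou\v{s}kov\'a \cite{Mat}.

\begin{thm}\label{brumfiel}
The classes of a closed semialgebraic equivalence relation on a compact semialgebraic set are the fibres of a continuous semialgebraic map into some Euclidean space.
\end{thm}

\begin{thm}\label{matouskova}
Let $X$ be a compact Hausdorff space and let $\rho$ be a metric on the set $X$ which is lower semi-continuous on $X\times X$. A continuous real function on a closed subset of $X$ which is Lipschitz for $\rho$ has a continuous extension to $X$ with the same supremum norm and the same Lipschitz constant.
\end{thm}

\section{$K_s(M(A))$ and almost invariant functions.}

In this section we estimate $K_s(M(A))$ without reference to $\Prim(M(A))$. We begin with a familiar construction of partitions of unity.

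\begin{lemma}\label{partition}
Let $A$ be a $\sigma$-unital $C^*$-algebra and let $O_1,\dots,O_n$ be an open cover of $\Prim(A)$. Then there are positive elements $e_1,\dots,e_n\in M(A)$ with sum $1$ such that $(e_i)_P=0$ for $P\notin O_i$.
\end{lemma}

\begin{proof}
Let $I_i$ be the ideal corresponding to $O_i$, so that $A=I_1+\dots+I_n$, and let $0=u_0\le u_1\le\cdots$ be an approximate unit of positive contractions. By \cite[1.5.9]{GKP} we may write $u_k-u_{k-1}=\sum_ic_{k,i}$ with $c_{k,i}$ positive in $I_i$. If $c=\sum_{l<k\le m}c_{k,i}$ then $0\le c\le u_m-u_l\le1$, so
$$\Vert cx\Vert^2\le\Vert x^*(u_m-u_l)x\Vert\qquad(x\in A).$$
Hence $\sum_kc_{k,i}$ converges strictly, and the sums $e_i$ have the required properties.
\end{proof}

Let $X$ be a metrizable space and $q:X\to\Prim(A)$ a continuous open surjection. For a bounded continuous function $\varphi:X\to\R$, set
$$\osc(\varphi)=\sup\{|\varphi(x)-\varphi(y)|:q(x)=q(y)\}.$$
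We call $\varphi$ \emph{invariant} if $\osc(\varphi)=0$. The invariant functions are those of the form $z\circ q$ with $z\in C^b(\Prim(A))$ real-valued. Let $\kappa(q)$ be the supremum, over all $\varphi$ with $\osc(\varphi)\le1$, of the uniform distance from $\varphi$ to the invariant functions.

\begin{thm}\label{transfer}
Let $A$ be a $\sigma$-unital $C^*$-algebra and let $q$ be as above. Then
$$\kappa(q)-1\le K_s(M(A))\le\kappa(q)+1.$$
\end{thm}

\begin{proof}
Let $a\in M(A)$ be self-adjoint with $\Vert D(a,M(A))\Vert\le1$. By the insertion theorem for semi-continuous functions \cite{Tong}, there is a continuous $\varphi$ on $X$ with $a^-\circ q\le\varphi\le a^+\circ q$. By \eqref{stampfli}, $\osc(\varphi)\le1$ and $\Vert a_{q(x)}-\varphi(x)1\Vert\le1$ for all $x$. Thus $\Vert a-z\Vert\le1+\Vert\varphi-z\circ q\Vert$ for every central $z$, which proves the second inequality.

For the first, let $\osc(\varphi)\le1$ and $\epsilon>0$. Choose $t_1,\dots,t_n\in\R$ such that the sets $\{x:|\varphi(x)-t_i|<\epsilon\}$ cover $X$. Apply Lemma~\ref{partition} to their images under $q$, and put $a=\sum_it_ie_i$. For $P\in\Prim(A)$, the set $\varphi(q^{-1}(P))$ lies in an interval $J_P$ of length $1$. If $(e_i)_P\ne0$ then $t_i\in J_P+[-\epsilon,\epsilon]$, so this larger interval contains the spectrum of $a_P$. Hence $\Vert D(a,M(A))\Vert\le1+2\epsilon$ and $\Vert a_{q(x)}-\varphi(x)1\Vert\le1+\epsilon$ for all $x$. The distance from $\varphi$ to the invariant functions is therefore at most $(1+2\epsilon)K_s(M(A))+1+\epsilon$. Now let $\epsilon\to0$.
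\end{proof}

If $A$ is separable then such a map $q$ always exists, with $X$ the space of pure states \cite[4.3.2, 4.3.3]{GKP}. Since $\kappa(q)$ depends only on the map $q$, we obtain the following.

\begin{cor}
Let $A$ and $A'$ be separable $C^*$-algebras with homeomorphic primitive ideal spaces. Then $K_s(M(A))\le K_s(M(A'))+2$. In particular, the finiteness of $K(M(A))$ is a topological property of $\Prim(A)$.
\end{cor}

\section{The constant $\cOrc(G)$ and bounds for $K(M(C^*(G)))$.}

Let $R$ be a closed graph on a finite-dimensional real vector space. The relations $R^n$ need not be closed, and we replace them by the following ones. Let $R_0$ be the diagonal, let $R_1=R$, and put
$$R_n=\bigcup_{0<i<n}\overline{R_i\circ R_{n-i}}\qquad(n\ge2).$$
These closed graphs increase with $n$, and $R_i\circ R_j\subseteq R_{i+j}$. Hence
$$\rho_R(x,y)=\inf\{n\ge0:(x,y)\in R_n\}$$
is a lower semi-continuous metric, except that it may take the value $\infty$. Let $\overline\Delta(R)$ be the supremum of $1$ and the finite values of $\rho_R$. A closed equivalence relation containing $R$ contains every $R_n$. It follows that, for $n\ge1$,
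\begin{equation}\label{transitive}
\overline\Delta(R)\le n\iff R_n\text{ is transitive}.
\end{equation}
We define the \emph{closed connecting order} of $G$ by $\cOrc(G)=\overline\Delta(R_G)$.

\medskip

In the next three results, $\EE$ is a closed semialgebraic equivalence relation on $\R^N$ and $s$ is a semialgebraic selector for it. A set is \emph{saturated} if it is a union of classes, and a function is \emph{$\EE$-invariant} if it takes equal values at equivalent points of its domain. The quotient map need be neither open nor closed, so we work with compact pieces. Let $\BB_j$ be the closed ball of radius $j$ about the origin, with interior $\BB_j^\circ$, and let $p_j$ be the map on $\BB_j$ given by Theorem~\ref{brumfiel} for the restriction of $\EE$.

\begin{lemma}\label{extension}
A continuous $\EE$-invariant real function $h$ on a closed saturated set $Y$ has a continuous $\EE$-invariant extension to $\R^N$.
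\end{lemma}

\begin{proof}
Suppose that $h$ has been extended to $Y\cup\BB_{j-1}$, where we take $\BB_0=\emptyset$. Its restriction to the compact set $(Y\cup\BB_{j-1})\cap\BB_j$ factors continuously through $p_j$. Extend the factor to $p_j(\BB_j)$ by Tietze's theorem and compose with $p_j$. This gives a continuous extension to $Y\cup\BB_j$, which is $\EE$-invariant because $Y$ is saturated. The union of the successive extensions is the required function.
\end{proof}

\begin{lemma}\label{filtration}
There are closed saturated sets $\emptyset=X_{-1}\subseteq X_0\subseteq\dots\subseteq X_N=\R^N$ such that the restriction of $s$ to each $X_i\setminus X_{i-1}$ is continuous.
\end{lemma}

\begin{proof}
All sets in this proof are semialgebraic. Put $\delta(Y)=\dim s(Y)$. For $Y\subseteq\BB_j$ there is a semialgebraic bijection between $s(Y)$ and $p_j(Y)$. Hence, by (S2), for arbitrary $Y$,
$$\delta(Y)=\max_j\dim p_j(Y\cap\BB_j)=\max_j\dim p_j(Y\cap\BB_j^\circ).$$

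Let $Y$ be non-empty and saturated, and put $T_j=p_j(Y\cap\BB_j)$. Then $p_j$ maps $(\overline Y\setminus Y)\cap\BB_j^\circ$ into $\overline{T_j}\setminus T_j$, so $\delta(\overline Y\setminus Y)<\delta(Y)$ by (S3). Next, let $Y^\sharp$ be the set of points of discontinuity of $s|_Y$. On $Y\cap\BB_j$ we have $s=\sigma_j\circ p_j$ for a semialgebraic map $\sigma_j$ on $T_j$, and $p_j$ maps $Y^\sharp\cap\BB_j^\circ$ to points of discontinuity of $\sigma_j$. Thus $\delta(Y^\sharp)<\delta(Y)$, again by (S3).

We claim that every set $Y$ is contained in a closed saturated set with the same value of $\delta$. This is trivial if $Y$ is empty, and we use induction on $\delta(Y)$. Saturation does not change $\delta$, so we may suppose that $Y$ is saturated. By induction, $\overline Y\setminus Y$ lies in a closed saturated set $Y'$ with $\delta(Y')<\delta(Y)$. Then $Y\cup Y'=\overline Y\cup Y'$ is closed and saturated, proving the claim.

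Now start from $X_N=\R^N$. Given a closed saturated set $X_i$ with $\delta(X_i)\le i$, the claim provides a closed saturated set $X_{i-1}$ with $X_i^\sharp\subseteq X_{i-1}\subseteq X_i$ and $\delta(X_{i-1})\le i-1$. In particular, $X_{-1}$ is empty.
\end{proof}

\begin{prop}\label{approx}
Let $\varphi:\R^N\to\R$ be continuous, and suppose that $|\varphi(x)-\varphi(y)|\le n$ whenever $(x,y)\in\EE$. Then for every $\epsilon>0$ there is a continuous $\EE$-invariant function $h$ with $|\varphi-h|\le(2N+1)n+\epsilon$.
\end{prop}

\begin{proof}
We show by induction on $i$ that, for every $\epsilon>0$, there is a continuous $\EE$-invariant function on $X_i$ within $(2i+1)n+\epsilon$ of $\varphi$. For $i=0$ take $\varphi\circ s$.

Let $i\ge1$. By the inductive hypothesis and Lemma~\ref{extension}, there is a continuous $\EE$-invariant function $g$ on $X_i$ such that the relatively open set
$$O=\{x\in X_i:|\varphi(x)-g(x)|<(2i-1)n+\epsilon\}$$
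contains $X_{i-1}$. For $x\in X_i$, let $h(x)$ be the point nearest to $g(x)$ in the closed interval with centre $\varphi(s(x))$ and radius $2in+\epsilon$. Then $h$ is $\EE$-invariant. Since $|\varphi-\varphi\circ s|\le n$, we have $|\varphi-h|\le(2i+1)n+\epsilon$ on $X_i$, and also $h=g$ on $O$. By Lemma~\ref{filtration}, $h$ is continuous on $X_i\setminus X_{i-1}$. As this set and $O$ form a relatively open cover of $X_i$, the function $h$ is continuous.
\end{proof}

We can now prove the finiteness criterion.

\begin{thm}\label{criterion}
Let $G$ be a simply connected nilpotent Lie group. Then
$$\tfrac12\cOrc(G)-1\le K_s(M(C^*(G)))\le(2\dim G+1)\cOrc(G)+1.$$
Moreover, the following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $K(M(C^*(G)))<\infty$;
\item[{\rm(ii)}] $(R_G)_n$ is transitive for some $n\ge1$;
\item[{\rm(iii)}] $(R_G)_n=\{(\ell,\ell'):q(\ell)\approx q(\ell')\}$ for some $n\ge1$.
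\end{enumerate}
\end{thm}

\begin{proof}
Write $R=R_G$. We apply Theorem~\ref{transfer} to the Kirillov map $q$.

Suppose that $\rho_R(\ell,\ell')=n$, where $1\le n<\infty$, and put $\varphi(\ell)=0$ and $\varphi(\ell')=n$. Use Theorem~\ref{matouskova}, with the metric $\min\{\rho_R,n\}$, to extend $\varphi$ successively over an increasing sequence of closed balls exhausting $\g^*$. We obtain a bounded continuous function with $\osc(\varphi)\le1$. The level sets of an invariant continuous function define a closed equivalence relation containing $R$, so such a function has equal values at $\ell$ and $\ell'$. Hence $\kappa(q)\ge n/2$. This proves the first inequality, which is trivial if no such pair exists.

Now suppose that $\cOrc(G)=n<\infty$. Then $\EE=R_n$ is a closed equivalence relation, and it is semialgebraic by (S1). If $\osc(\varphi)\le1$ then, by continuity and induction on $j$, $|\varphi(\ell)-\varphi(\ell')|\le j$ for $(\ell,\ell')\in R_j$. Proposition~\ref{approx} therefore gives $\kappa(q)\le(2\dim G+1)n$, proving the second inequality.

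The equivalence of (i) and (ii) follows from these inequalities and \eqref{transitive}, and (iii) clearly implies (ii). We have seen that $(\ell,\ell')\in R_n$ implies $q(\ell)\approx q(\ell')$. If $R_n$ is transitive then Lemma~\ref{extension}, applied to the union of two classes, shows that distinct classes are separated by an invariant continuous function, which may be truncated to make it bounded. Thus (ii) implies (iii).
\end{proof}

\section{Conical graphs and the two-step case.}

Let $Y$ and $F$ be finite-dimensional real vector spaces. We call a closed graph $R$ on $Y\times F$ \emph{conical} if each of the maps
$$(y,\tau)\mapsto(y,t\tau+\tau_0)\qquad(t\in\R,\ \tau_0\in F)$$
sends related points to related points. Since $R$ is closed, it is enough to check this for $t\ne0$. Put $C(y,y')=\{\tau:((y,0),(y',\tau))\in R\}$. This set is stable under scalar multiplication, and $(y,\tau)$ is related to $(y',\tau')$ exactly when $\tau'-\tau\in C(y,y')$. The \emph{base} of $R$ is the closed graph
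$$B=\{(y,y'):C(y,y')\ne\emptyset\}=\{(y,y'):0\in C(y,y')\}$$
on $Y$. We say that $B$ is \emph{proper} if the neighbours of each bounded set form a bounded set. In that case every $B^n$ is closed and proper.

\begin{lemma}\label{conical}
Let $R$ be a conical graph on $Y\times F$ with proper base $B$, and put $\Delta=\Delta(B)$. Then
$$\Delta\le\Delta(R)\le(\dim F+1)(\Delta+1)\qquad\text{and}\qquad\Delta\le\overline\Delta(R)\le2^{\dim F+1}\Delta.$$
\end{lemma}

\begin{proof}
Since the relations $B^n$ are closed, induction shows that $R_n$ projects into $B^n$. On the other hand, a walk in $B$ lifts to a walk in $R$ with constant second coordinate. Hence
\begin{equation}\label{horizontal}
\rho_R((y,\tau),(y',\tau))=d_R((y,\tau),(y',\tau))=d_B(y,y'),
\end{equation}
which gives both lower bounds. From now on suppose that $\Delta<\infty$, so that $\EE=B^\Delta$ is a closed proper equivalence relation.

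If $(y,\tau)$ and $(y',\tau')$ are joined by a walk then $\tau'-\tau$ lies in the span of the sets $C(y_1,y_2)$ with $y_1,y_2$ in the class of $y$. It is thus a sum of at most $\dim F$ elements of these sets. Traverse the corresponding edges in turn, using \eqref{horizontal} to travel between them. This proves the upper bound for $\Delta(R)$.

For $y\in Y$ and a subspace $L$ of $F$, put
$$\gamma(y,L)=\sup\{\rho_R((y,0),(y,\tau)):\tau\in L\}.$$
This is lower semi-continuous on the product of $Y$ with each Grassmannian of $F$. Since $\rho_R$ is invariant under translations in $F$, \eqref{horizontal} shows that
\begin{equation}\label{subadd}
\gamma(y,L+L')\le\gamma(y,L)+\gamma(y',L')+2\Delta\qquad((y,y')\in\EE).
\end{equation}
Let $c_j=(2^{j+1}-2)\Delta$, so that $c_0=0$ and $c_j=2c_{j-1}+2\Delta$. Call $L$ \emph{admissible} at $y$ if $\gamma(y^*,L)\le c_{\dim L}$ for some $y^*$ in the class of $y$; we call $y^*$ a \emph{witness}. If neither of two admissible subspaces contains the other, then their sum has larger dimension than both, and so it is admissible by \eqref{subadd}. Hence there is a largest admissible subspace $L(y)$, and it depends only on the class of $y$. Consider the equivalence relation
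$$\EE'=\{((y,\tau),(y',\tau')):(y,y')\in\EE,\ \tau'-\tau\in L(y)\}.$$

A line $L\subseteq C(y,y')$ through the origin has $\gamma(y,L)\le2\le c_1$. Thus $R\subseteq\EE'$. To see that $\EE'$ is closed, let $y_j\to y$ and choose witnesses $y_j^*$ for $L(y_j)$. Since $\EE$ is closed and proper, we may pass to a subsequence along which $y_j^*$ converges to a point in the class of $y$ and $L(y_j)$ converges in some Grassmannian. By lower semi-continuity the limit subspace is admissible at $y$, and hence lies in $L(y)$, as required.

It follows that $\rho_R$ is finite only on $\EE'$. By travelling through a witness, we see that $\rho_R\le\Delta+c_{\dim F}+\Delta=2^{\dim F+1}\Delta$ on $\EE'$.
\end{proof}

\begin{thm}\label{twostep}
Let $G$ be a simply connected nilpotent Lie group of step at most two and dimension $N$. Then $K_s(M(C^*(G)))\le(2N+1)2^{N+1}+1$. In particular, $K(M(C^*(G)))$ is finite.
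\end{thm}

\begin{proof}
Write $\g^*=Y\times F$ with $F=[\g,\g]^\perp$. The orbit of $(y,\tau)$ is $\{y\}\times(\tau+L_y)$, where $L_y=\operatorname{ad}^*(\g)y$ is a subspace of $F$. Hence $R_G$ is conical and its base is the diagonal. Apply Lemma~\ref{conical} and Theorem~\ref{criterion}.
\end{proof}

\section{Topological properties of $\widehat G$ for a class of three-step groups.}

Let $U,E_0,E_1,E_2$ be finite-dimensional real vector spaces with $U$ and $E_0$ non-zero. By an \emph{admissible pair} we mean linear maps $S_u:E_0\to E_1$ and $T_u:E_1\to E_2$, depending linearly on $u\in U$, such that
\begin{equation}\label{pair}
T_uS_v=T_vS_u\quad(u,v\in U),\qquad S_u\text{ is injective for }u\ne0.
\end{equation}
On $E=E_0\oplus E_1\oplus E_2$, the operators $N_u(x_0,x_1,x_2)=(0,S_ux_0,T_ux_1)$ commute, and any product of three of them is zero. Make $\g=U\oplus E^*$ into a Lie algebra by declaring $U$ and $E^*$ to be abelian and setting $[u,\xi]=-\xi\circ N_u$. Then $\g$ is metabelian and nilpotent of step at most three, and the step is exactly three if some $T_uS_v$ is non-zero. Let $G$ be the corresponding group.

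We identify $\g^*$ with $U^*\oplus E$, and for $\zeta\in E_1$ we put $\pi_\zeta=q(0,(0,\zeta,0))\in\widehat G$. Define a graph $B$ on $E_1$ by declaring that $(\zeta,\zeta')\in B$ if $\zeta=\zeta'$ or if
\begin{equation}\label{B}
\zeta'-\zeta\in\im S_v\quad\text{and}\quad\zeta'+\zeta\in\ker T_v\quad\text{for some }v\ne0.
\end{equation}
When all four spaces are $\R$ and both maps are multiplication, $G$ is the four-dimensional thread-like group. In that case \eqref{B} says that $\zeta'=-\zeta$, which reflects the well-known degeneration of parabolic orbits to pairs of lines.

\begin{prop}\label{threestep}
The graph $B$ is closed, the map $\zeta\mapsto\pi_\zeta$ is a topological embedding of $E_1$ in $\widehat G$, and $d(\pi_\zeta,\pi_{\zeta'})=d_B(\zeta,\zeta')$. If $B$ is proper then both $\Orc(C^*(G))$ and $\cOrc(G)$ lie between $\Delta(B)$ and $2^{\dim G}\Delta(B)$.
\end{prop}

\begin{proof}
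The coadjoint action is given by
$$\exp(u)\cdot(\eta,x)=(\eta,e^{N_u}x),\qquad\exp(\xi)\cdot(\eta,x)=(\eta-\xi_x,x),$$
where $\xi_x(u)=\xi(N_ux)$. If $x_0\ne0$ then $u\mapsto N_ux$ is injective, so the orbit of $(\eta,x)$ is $U^*\times\{e^{N_u}x:u\in U\}$. Let $R$ be the closure in $E\times E$ of the set of pairs $(x,e^{N_u}x)$. Since the points with $x_0\ne0$ are dense, $R_G$ is the inverse image of $R$ under the projection $\g^*\to E$. Taking this inverse image commutes with compositions and closures. Hence $\Orc(C^*(G))=\Delta(R)$ and $\cOrc(G)=\overline\Delta(R)$.

The equation $x'=e^{N_u}x$ is equivalent to
\begin{equation}\label{orbit}
x_0'=x_0,\qquad x_1'-x_1=S_ux_0,\qquad x_2'-x_2=\tfrac12T_u(x_1'+x_1).
\end{equation}
Let $(x,x')$ be the limit of a sequence of solutions $(x^{(j)},x'^{(j)})$ with parameters $u_j$. If $(u_j)$ has a bounded subsequence then $(x,x')$ is itself a solution. Suppose instead that $\Vert u_j\Vert\to\infty$. By \eqref{pair} and compactness, $\Vert S_u\omega\Vert\ge c\Vert u\Vert\Vert\omega\Vert$ for some $c>0$, so $\Vert u_j\Vert x_0^{(j)}$ is bounded. Passing to a subsequence, let $u_j/\Vert u_j\Vert\to v$ and $\Vert u_j\Vert x_0^{(j)}\to\omega$. Then
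$$x_0=x_0'=0,\qquad x_1'-x_1=S_v\omega,\qquad T_v(x_1'+x_1)=0.$$
Conversely, suppose that $\zeta'-\zeta=S_v\omega$ and $T_v(\zeta'+\zeta)=0$. Then $(\omega/j,\zeta,0)$ and $(\omega/j,\zeta',0)$ satisfy \eqref{orbit} with $u=jv$, so $((0,\zeta,0),(0,\zeta',0))\in R$.

Thus $R$ preserves the coordinate $x_0$, and it is an equivalence relation on the set where $x_0\ne0$. Let $R'$ be its restriction to $\{x_0=0\}=E_1\times E_2$. The solutions of \eqref{orbit} are permuted by the maps $(x_0,x_1,x_2)\mapsto(x_0/t,x_1,tx_2+\tau)$ with $t\ne0$, the parameter $u$ being replaced by $tu$. So $R'$ is conical, and the preceding paragraph shows that its base is $B$. In particular, $B$ is closed. By induction $R_n=R\cup R'_n$ for $n\ge1$. Hence $\Delta(R)=\Delta(R')$ and $\overline\Delta(R)=\overline\Delta(R')$, and the last assertion follows from Lemma~\ref{conical}.

By \eqref{RG}, a walk in $\widehat G$ starting at $\pi_\zeta$ lifts to a walk in $R_G$, which projects to a walk in $B$. Conversely, $(\zeta,\zeta')\in B$ implies $\pi_\zeta\sim\pi_{\zeta'}$. Finally, on the closed invariant set $\{x_0=0\}$ the coordinate $x_1$ is constant on orbits, and it induces a continuous left inverse to $\zeta\mapsto\pi_\zeta$. The remaining assertions follow.
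\end{proof}

\begin{thm}\label{nine}
There is a simply connected three-step nilpotent Lie group $G$ of dimension nine, with rational structure constants, such that
$$\Orc(C^*(G))=K(M(C^*(G)))=\infty.$$
In particular, the inner derivations of $M(C^*(G))$ do not form a norm-closed set.
\end{thm}

\begin{proof}
Take $U=E_0=E_2=\C$ and $E_1=\C\oplus\R$, regarded as real spaces, and put
$$S_u\omega=(u\omega,0),\qquad T_u(w,p)=uw-p\bar u.$$
Then $T_uS_v\omega=uv\omega$, so this is an admissible pair, and $G$ has step three and dimension nine. Distinct points $(w,p)$ and $(w',p')$ are related by $B$ if and only if $p=p'$ and $v(w+w')=2p\bar v$ for some $v\ne0$. The latter condition says that $|w+w'|=2|p|$. Along an edge, therefore, $|w|$ changes by at most $2|p|$, and so $B$ is proper. The points $\zeta_n=((-1)^n2n,1)$ form a walk, and $d_B(\zeta_0,\zeta_n)=n$ by the same estimate. Thus $\Delta(B)=\infty$. Apply Proposition~\ref{threestep} and Theorem~\ref{criterion}.
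\end{proof}

\section{The realization of semialgebraic graphs.}

We now construct admissible pairs for which $B$ consists of copies of a prescribed graph, together with components having at most four points. By \eqref{B}, each $v$ acts as a partially defined reflection, fixing $\ker T_v$ and reversing $\im S_v$. The plan is to attach a direction $v$ to each edge, so that the reflection interchanges the two ends. The difficulty is to satisfy the commutation relation in \eqref{pair} without creating any further kernel.

We begin with a lemma on symmetric tensors. Let $V$ be a Euclidean space and let $V_j\subseteq V^{\otimes j}$ be the space of symmetric tensors, with the induced inner product. We also regard its elements as symmetric $j$-linear forms on $V$. For $z,t\in V$, write $z^j=z\otimes\dots\otimes z$, and let $\partial_tz^j$ be the derivative of $z^j$ in the direction $t$. Fix $k\ge3$. For $z\ne0$ the space
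$$\mathcal T_z=\{\partial_tz^k:t\in V\}$$
consists of the forms in $V_k$ which vanish whenever two arguments are orthogonal to $z$. For $u,v\in V_k$ put $v\odot u=\frac12(v\otimes u+u\otimes v)\in V^{\otimes2k}$.

\begin{lemma}\label{tensor}
Let $0\ne v\in V_k$ and let $\mathcal K=\{u\in V_k:v\odot u\in V_{2k}\}$.
\begin{enumerate}
\item[{\rm(i)}] If $v\in\R z^k$ for some $z\in V$, then $\mathcal K\subseteq\mathcal T_z$.
\item[{\rm(ii)}] Otherwise $v\notin\mathcal K$ and $\dim\mathcal K\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in V$ let $v_\xi\in V_{k-1}$ be the contraction of $v$ with $\xi$. Let $u\in\mathcal K$. Contract $v\odot u$ with $\xi$ in the first place and $\eta$ in the last. The result is symmetric in $\xi$ and $\eta$, which means that
\begin{equation}\label{wedge}
v_\xi\wedge u_\eta=v_\eta\wedge u_\xi\qquad(\xi,\eta\in V).
\end{equation}

(i) Taking $\xi=z$ and $\eta\perp z$ gives $u_\eta\in\R z^{k-1}$. Hence $u\in\mathcal T_z$.

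(ii) Let $V'$ be the orthogonal complement of $\{\eta:v_\eta=0\}$. Then $v$ is a tensor over $V'$, so $\dim V'\ge2$, and $\xi\mapsto v_\xi$ is injective on $V'$. In particular \eqref{wedge} fails for $u=v$.

If $v_\eta=0$ then \eqref{wedge} shows that $u_\eta$ is proportional to every non-zero $v_\xi$, and so $u_\eta=0$. Thus $u$ is also a tensor over $V'$. For independent $\xi,\eta\in V'$, taking the exterior product of \eqref{wedge} with $v_\xi$ shows that $u_\xi\in\R v_\xi+\R v_\eta$. Hence $u_\xi=v_{\Theta\xi}$ for a linear map $\Theta$ on $V'$ which preserves every plane, and \eqref{wedge} says that $\Theta$ has trace zero on every plane. If $\dim V'\ge3$ then $\Theta$ preserves every line, so it is scalar and hence zero. Thus $\mathcal K=0$ in this case.

Suppose that $\dim V'=2$, and let $\Theta$ and $\Theta'$ correspond to two elements of $\mathcal K$. We use the standard argument for the centre of a form of higher degree \cite{Har}. Since these elements are symmetric tensors, $\Theta$ and $\Theta'$ may be moved from any argument of $v$ to any other. Displaying only three arguments,
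\begin{align*}
v(\Theta\Theta'\xi_1,\xi_2,\xi_3)&=v(\Theta'\xi_1,\Theta\xi_2,\xi_3)=v(\xi_1,\Theta\xi_2,\Theta'\xi_3)\\
&=v(\Theta\xi_1,\xi_2,\Theta'\xi_3)=v(\Theta'\Theta\xi_1,\xi_2,\xi_3).
\end{align*}
Hence $\Theta$ and $\Theta'$ commute. Commuting $2\times2$ matrices of trace zero are linearly dependent, so $\dim\mathcal K\le1$.
\end{proof}

\medskip

Let $\Sph^m\subseteq\R^{m+1}$ denote the unit sphere, and let $\Lambda\subseteq\Sph^m\times\Sph^n$ be a real algebraic set. We regard $\Lambda$ as the edge set of a bipartite graph on $\Sph^m\sqcup\Sph^n$, to which we add the loops. Let $V=\R^{m+2}\oplus\R^{n+2}$, with points written $z=(x_0,x,y_0,y)$. Define
$$Jz=(-x_0,-x,y_0,y),\qquad\chi(z)=y_0-x_0.$$
For $x\in\Sph^m$ and $y\in\Sph^n$ put $\hat x=(1,x,0,0)$ and $\hat y=(0,0,1,y)$, and let
$$Z=\{\hat x+\hat y:(x,y)\in\Lambda\}.$$
Let $\mathcal I$ be the ideal of polynomials on $V$ generated by $\chi$, $\Vert x\Vert^2-x_0^2$, $\Vert y\Vert^2-y_0^2$ and a finite set of equations for $\Lambda$, homogenized by means of $x_0$. The non-zero real zeros of $\mathcal I$ are exactly the non-zero multiples of points of $Z$. Choose $k\ge3$ at least as large as the degrees of these generators.

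A homogeneous polynomial $f$ of degree $j$ defines a linear functional on $V_j$ by $z^j\mapsto f(z)$. Let $H_j\subseteq V_j$ be the annihilator of the polynomials of degree $j$ in $\mathcal I$. Then $z^j\in H_j$ for $z\in Z$. We need two converse statements, for $0\ne z\in V$:
\begin{align}
&\text{if $z^j\in H_j$ for some $j\ge k$, then $z\in\R Z$;}\label{test1}\\
&\text{if $\partial_tz^{2k}\in H_{2k}$ for some $0\ne t\perp z$, then $z\in\R Z$.}\label{test2}
\end{align}
Indeed, let $f$ be a generator of $\mathcal I$ of degree $r$. Applying the functional $f\,\langle\cdot,z\rangle^{j-r}$ in the first case, and $f\,\langle\cdot,t\rangle\langle\cdot,z\rangle^{2k-r-1}$ in the second, gives $f(z)=0$.

Put $U=V_k$ and let $\Sigma\subseteq U\otimes U$ be the span of the tensors $v\odot u$, so that $H_{2k}\subseteq V_{2k}\subseteq\Sigma$. Let $\tr$ be the linear functional on $\Sigma$ with $\tr(v\odot u)=\langle v,u\rangle$. There is a unique linear map $\mu_0:V_{2k}\to V$ such that
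$$\mu_0(z^{2k})=\lambda(z)Jz\quad(z\in V),\qquad\text{where }\lambda(z)=(x_0+y_0)\Vert z\Vert^{2k-2}.$$
Note that $\lambda$ does not vanish on $Z$. The functional $\chi\circ\mu_0-\tr$ corresponds to the polynomial $((x_0+y_0)^2-\Vert z\Vert^2)\Vert z\Vert^{2k-2}$, which belongs to $\mathcal I$. It therefore vanishes on $H_{2k}$. Since $\chi\ne0$, we may extend $\mu_0|_{H_{2k}}$ to a linear map $\mu:\Sigma\to V$ with $\chi\circ\mu=\tr$.

Let $W=V\oplus(\Sigma/H_{2k})$ and extend $\chi$ to $W$ by zero on the second summand. Define a symmetric bilinear map $\beta:U\times U\to W$ by
$$\beta(v,u)=(\mu(v\odot u),\ v\odot u+H_{2k}).$$
Thus
\begin{equation}\label{beta}
\chi(\beta(v,u))=\langle v,u\rangle,\qquad\beta(v,u)\in V\iff v\odot u\in H_{2k}.
\end{equation}

Identify $\bigwedge^2U$ with the skew-symmetric operators on $U$ by $(v\wedge\omega)\xi=\langle\xi,v\rangle\omega-\langle\xi,\omega\rangle v$. By means of the inner product, regard $H_{k+1}\subseteq U\otimes V$ as a subspace of $\Hom(U,W)$. We set
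$$E_0=U,\qquad E_1={\textstyle\bigwedge^2}U\oplus W,\qquad E_2=\Hom(U,W)/H_{k+1},$$
so that $V$ is a subspace of $E_1$, and we define
$$S_v\omega=(v\wedge\omega,\beta(v,\omega)),\qquad T_v(M,w)=\bigl(\xi\mapsto\langle\xi,v\rangle w+\beta(v,M\xi)\bigr)+H_{k+1}.$$
The element $T_uS_v\omega$ is represented by the map
$$\xi\mapsto\langle\xi,u\rangle\beta(v,\omega)+\langle\xi,v\rangle\beta(u,\omega)-\langle\xi,\omega\rangle\beta(u,v),$$
which is symmetric in $u$ and $v$. If $v\ne0$ and $S_v\omega=0$ then $\omega\in\R v$, while $\langle v,\omega\rangle=0$ by \eqref{beta}; so $\omega=0$. Hence this is an admissible pair.

\begin{lemma}\label{kernel}
Let $0\ne v\in U$. If $v\in\R z^k$ with $z\in Z$, then $\ker T_v=\R z$ and $V\cap\im S_v=\R Jz$. For all other $v$, both spaces are zero.
\end{lemma}

\begin{proof}
If $z\in Z$ then $T_{z^k}z=z^{k+1}+H_{k+1}=0$ and $S_{z^k}z^k=\lambda(z)Jz$. Conversely, suppose that $S_v\omega\in V$ with $\omega\ne0$. Then $\omega\in\R v$ and $v\odot v\in H_{2k}$. By Lemma~\ref{tensor}(ii) and \eqref{test1}, $v\in\R z^k$ for some $z\in Z$. This proves the statements about $\im S_v$.

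Now suppose that $T_v(M,w)=0$, so that the map
$$\Phi(\xi)=\langle\xi,v\rangle w+\beta(v,M\xi)$$
belongs to $H_{k+1}$. Then $\Phi$ takes values in $V$. Also $\chi\circ\Phi=0$, since each polynomial $z\mapsto\langle\xi,z^k\rangle\chi(z)$ belongs to $\mathcal I$. By \eqref{beta},
$$\langle\xi,v\rangle\chi(w)+\langle v,M\xi\rangle=0\qquad(\xi\in U).$$
Taking $\xi=v$ gives $\chi(w)=0$. Hence $\im M\perp v$, that is, $Mv=0$. It follows that $\Vert v\Vert^2w=\Phi(v)\in V$. So $\beta(v,M\xi)\in V$ for all $\xi$, which means that
\begin{equation}\label{imM}
v\odot u\in H_{2k}\qquad(u\in\im M).
\end{equation}

Suppose that $M\ne0$. Since $M$ is skew-symmetric, $\dim\im M\ge2$. By \eqref{imM} and Lemma~\ref{tensor}, $v\in\R z^k$ for some $z$, and $\im M\subseteq\mathcal T_z$. As $\im M\perp v$, we have
$$\im M=\{\partial_tz^k:t\in L\}$$
for a subspace $L\subseteq z^\perp$ with $\dim L\ge2$. For $t\in L$ we have $\partial_tz^{2k}=2z^k\odot\partial_tz^k\in H_{2k}$. By \eqref{test2} we may rescale $z$ and $v$ so that $z\in Z$ and $v=z^k$.

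The map $\Phi$ vanishes on $\mathcal T_z^\perp$, because $v\in\mathcal T_z$ and $\ker M=(\im M)^\perp$. Regarded as a $(k+1)$-linear form, $\Phi$ therefore vanishes whenever two of its first $k$ arguments are orthogonal to $z$. But $\Phi$ is symmetric, so the same holds for any two arguments. Hence $\Phi(\partial_tz^k)\in\R z$ for all $t\perp z$. For $\xi\in\im M$ this says that $\beta(v,M\xi)\in\R z$. Since $M$ maps $\im M$ onto itself, we conclude that for all $t\in L$
$$2\beta(z^k,\partial_tz^k)=\mu_0(\partial_tz^{2k})=\lambda(z)Jt+(\partial_t\lambda)(z)Jz\in\R z.$$
Applying $J$ shows that $L\subseteq(\R z+\R Jz)\cap z^\perp$. This contradicts $\dim L\ge2$.

Thus $M=0$ and $\Phi=v\otimes w$. Suppose that $w\ne0$. The symmetric form $\Phi$ vanishes when its last argument, and hence any argument, is orthogonal to $w$. So $\Phi$ is a non-zero multiple of $w^{k+1}$. Hence $v\in\R w^k$, and $w\in\R Z$ by \eqref{test1}.
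\end{proof}

Since $\R z\cap\R Jz=0$ for $z\in Z$, the lemma shows that $T_vS_v$ is injective for $v\ne0$. The associated group therefore has step exactly three. We can now describe the whole of the graph $B$.

\begin{prop}\label{bipartite}
For the admissible pair just constructed, the graph $B$ is proper, the map $x\mapsto\hat x$ embeds $(\Sph^m\sqcup\Sph^n,d_\Lambda)$ isometrically in $(E_1,d_B)$, and
$$\Delta(\Lambda)\le\Delta(B)\le\max\{3,\Delta(\Lambda)\}.$$
\end{prop}

\begin{proof}
By \eqref{B} and Lemma~\ref{kernel}, the edges of $B$, apart from loops, are of two kinds:
\begin{enumerate}
\item[(a)] those joining $S_v\omega$ to $-S_v\omega$, where $v,\omega\in U$;
\item[(b)] those joining $cz+S_{z^k}\omega$ to $cz-S_{z^k}\omega$, where $z\in Z$, $c\in\R$ and $\omega\in U$.
\end{enumerate}

Consider first the edges with an end in $V$. By Lemma~\ref{kernel} they are exactly those joining $cz+c'Jz$ to $cz-c'Jz$ with $z\in Z$ and $c,c'\in\R$. Since $J(\hat x+\hat y)=\hat y-\hat x$, these are the edges joining
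$$\alpha\hat x+\alpha'\hat y\quad\text{to}\quad\alpha'\hat x+\alpha\hat y\qquad((x,y)\in\Lambda,\ \alpha,\alpha'\in\R).$$
If $\alpha\alpha'\ne0$ then either end determines $x,y,\alpha$ and $\alpha'$, so its component has at most two points. For each $\alpha\ne0$, the set $\{\alpha\hat x:x\in\Sph^m\sqcup\Sph^n\}$ is a union of components and is a copy of the graph $\Lambda$. All remaining points of $V$, including $0$, are isolated.

Now let $\zeta\in E_1\setminus V$. We claim that $\zeta$ lies on at most one edge of kind (b). Suppose that
$$\zeta=cz+S_{z^k}\omega=c_1z_1+S_{z_1^k}\omega_1\qquad(z,z_1\in Z).$$
Since $\zeta\notin V$ we have $\omega\notin\R z^k$, and so $z^k\wedge\omega=z_1^k\wedge\omega_1\ne0$. Suppose that $z\ne z_1$. Then $z$ and $z_1$ are linearly independent, and for some $\gamma\ne0$
$$\omega\in\gamma z_1^k+\R z^k,\qquad\omega_1\in-\gamma z^k+\R z_1^k.$$
Comparing components in $\Sigma/H_{2k}$ gives $2\gamma\,z^k\odot z_1^k\in H_{2k}$. By Lemma~\ref{tensor}(i), $z_1^k\in\mathcal T_z$. This is false, as one sees by evaluating at $(\eta,\dots,\eta)$ with $\eta$ orthogonal to $z$ but not to $z_1$. Hence $z=z_1$. Then $(c_1-c)z=S_{z^k}(\omega-\omega_1)$ lies in $\R z\cap\R Jz=0$, proving the claim.

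Multiplication by $-1$ preserves the edges of kind (b). The component of $\zeta$ is therefore contained in $\{\pm\zeta,\pm\zeta'\}$, where $\zeta'$ is the neighbour of kind (b) if there is one and $\zeta'=\zeta$ otherwise. It has diameter at most $3$. This proves the assertions about distances.

Finally, $B$ is a closed cone in $E_1\times E_1$, and it contains no pair $(0,\zeta')$ with $\zeta'\ne0$. By compactness of the unit sphere, there is a constant $C$ with $\Vert\zeta'\Vert\le C\Vert\zeta\Vert$ for all $(\zeta,\zeta')\in B$. Thus $B$ is proper.
\end{proof}

By a \emph{compact semialgebraic graph} we mean a non-empty compact semialgebraic set $X\subseteq\R^m$ with a graph $\Gamma\subseteq X\times X$ which is closed and semialgebraic. A \emph{presentation} of $\Gamma$ is an expression for it of the form given in (S5). We come now to the main theorem.

\begin{thm}\label{universal}
Let $(X,\Gamma)$ be a compact semialgebraic graph. Then there is a simply connected, metabelian, three-step nilpotent Lie group $G$ with the following properties.
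\begin{enumerate}
\item[{\rm(i)}] There is a topological embedding $x\mapsto\pi_x$ of $X$ in $\widehat G$ such that $d(\pi_x,\pi_{x'})=2d_\Gamma(x,x')$ for all $x,x'\in X$.
\item[{\rm(ii)}] Each of $\Orc(C^*(G))$, $K_s(M(C^*(G)))$ and $K(M(C^*(G)))$ lies between $\Delta(\Gamma)-1$ and $C\Delta(\Gamma)$, where $C<\infty$ depends only on $\dim G$.
\item[{\rm(iii)}] The dimension of $G$ is bounded in terms of $m$ and the number and degrees of the polynomials in a given presentation of $\Gamma$. If these polynomials have rational coefficients, then $\g$ has rational structure constants which can be computed from them.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\Gamma=\bigcup_i\{f_{i1}\ge0,\dots,f_{il}\ge0\}$, repeating inequalities if necessary so that $l$ is independent of $i$. Let $\iota:\R^m\to\Sph^m$ be inverse stereographic projection, whose graph is algebraic. Consider the set
$$\bigcup_i\{(\iota(x),\iota(x'),x,x',t_1,\dots,t_l):f_{ij}(x,x')=t_j^2\ \ (1\le j\le l)\}.$$
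It is compact and algebraic. Shrink it into the unit ball by a rational factor, and take its inverse image in the unit sphere $\Sph^n$ of a space with one more coordinate. We obtain an algebraic set $\Omega\subseteq\Sph^n$ and linear maps $s_0,s_1$ such that $(s_0,s_1)$ maps $\Omega$ onto $(\iota\times\iota)(\Gamma)$. The set
$$\Lambda=\{(x,y)\in\Sph^m\times\Omega:x=s_0y\text{ or }x=s_1y\}$$
is algebraic. As a graph, it is obtained from $\Gamma$ by replacing each edge by one or more paths of length two, attaching pendant edges in place of loops, and adding isolated vertices. Hence
$$d_\Lambda(\iota(x),\iota(x'))=2d_\Gamma(x,x')\qquad\text{and}\qquad\Delta(\Lambda)\le2\Delta(\Gamma)+2.$$

Let $G$ be the group associated with the admissible pair constructed from $\Lambda$. Part (i) follows from Propositions \ref{bipartite} and \ref{threestep}. We also have $\Delta(B)\le4\Delta(\Gamma)$, and $\Delta(B)\ge2\Delta(\Gamma)$ if $\Delta(\Gamma)>1$. So (ii) follows from Proposition~\ref{threestep}, Theorem~\ref{criterion} and the inequalities $K_s\le K\le2K_s$.

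The numbers $\dim V$ and $k$ are bounded in terms of the data in (iii), and they bound $\dim G$. For a rational presentation, a suitable shrinking factor can be found by (S1). The spaces $H_j$, the extension $\mu$ and the maps $S_v$ and $T_v$ are then obtained from the generators of $\mathcal I$ by linear algebra over $\Q$.
\end{proof}

\begin{cor}\label{unbounded}
There is a sequence of three-step nilpotent Lie groups $G_j$, all of the same dimension, such that the constants $K(M(C^*(G_j)))$ are finite and tend to infinity.
\end{cor}

\begin{proof}
On $X=[0,1]$ let $\Gamma_j=\{(x,x'):|x-x'|\le1/j\}$, so that $\Delta(\Gamma_j)=j$. The groups given by Theorem~\ref{universal} have bounded dimension, and we pass to a subsequence.
\end{proof}

\section{The undecidability of finiteness.}

We consider deterministic Turing machines with symbols $0$ and $1$ and a two-way infinite tape. A \emph{configuration} consists of a state and an arbitrary infinite tape with one scanned square. A machine is \emph{mortal} if it halts from every configuration. In that case, by compactness of the space of configurations, it halts within a number of steps independent of the configuration. Hooper \cite{Hoo} proved that no algorithm decides whether a given machine is mortal.

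The coding of Turing machines by piecewise affine maps is well known \cite{Moo}, and it was combined with Hooper's theorem in \cite{BBKT}. We need a version in which the number of affine pieces does not depend on the machine, so we store the table of instructions in a real parameter.

\begin{lemma}\label{machine}
From a Turing machine $\mathcal M$ one can compute a presentation of a compact semialgebraic graph $\Gamma$ on a subset of $\R^7$ such that $\Delta(\Gamma)<\infty$ if and only if $\mathcal M$ is mortal. The presentation consists of affine inequalities with rational coefficients, and their number does not depend on $\mathcal M$.
\end{lemma}

\begin{proof}
Number the states $0,\dots,s-1$. Number the four possible actions (write $0$ or $1$, then move left or right) from $1$ to $4$. For a state $p$ and a scanned symbol $i$, put $e=2p+i$. Let $n_e=0$ if $\mathcal M$ halts in this situation, and let $n_e=5p'+\alpha$ if it performs action $\alpha$ and enters state $p'$. Let $L$ be the length of the word
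$$\mathbf w=1^{n_0}0\,1^{n_1}0\cdots1^{n_{2s-1}}0.$$

For $i=0,1$ let $c_i(u)=(u+2i)/3$. We treat a number $u\in[0,1]$ as a stack. To \emph{push} $i$ is to replace $u$ by $c_i(u)$. If $u=c_i(u')$ with $u'\in[0,1]$, then the \emph{top} of $u$ is $i$, and to \emph{pop} is to replace $u$ by $u'$. For $\frac13<u<\frac23$ these are undefined. The \emph{content} of $u$ is the sequence of symbols obtained by repeated popping, completed by zeros if the process stops. Every binary sequence is the content of a point of the Cantor set, on which popping is always possible. Let $\theta$ be the rational point of the Cantor set with content $\mathbf w000\cdots$.

Let $X=\{0,\dots,5\}\times[0,1]^4\times[0,L]^2$, with coordinates $(\alpha;l,r,u,t;e,h)$. The stacks $l$ and $r$ will hold the tape to the left and to the right of the scanned square. Define a partial map $f$ on $X$ by the following rules.
\begin{enumerate}
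\item[(1)] If $\alpha=5$ and $e\ge1$: pop $u$, and lower $e$ by $1$ if the symbol removed was $0$.
\item[(2)] If $\alpha=5$ and $e=0$: set $\alpha=0$.
\item[(3)] If $\alpha\le4$ and the top of $u$ is $1$: pop $u$. If $\alpha<4$, raise $\alpha$ by $1$; otherwise set $\alpha=0$ and raise $e$ by $1$.
\item[(4)] If $1\le\alpha\le4$ and the top of $u$ is $0$: perform action $\alpha$. For a move to the right, this means pushing the written symbol on $l$ and popping a symbol $i$ from $r$; for a move to the left, interchange $l$ and $r$. Then replace $e$ by $2e+i$, and set $\alpha=5$, $u=\theta$ and $h=L$.
\end{enumerate}
In addition, rules (1)--(3) lower $h$ by $1$, and all four rules halve $t$. The map is undefined if no rule applies, if a required pop is undefined, or if the result lies outside $X$. The graph of $f$ is a union of a fixed number of compact polytopes, each given by a fixed number of rational inequalities. Let $\Gamma$ be the union of this set, its transpose and the diagonal.

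Call a point \emph{ready} if $\alpha=5$, $u=\theta$ and $h=L$. Because of the counter $h$, the orbit of any point either stops or arrives at a ready point by rule (4) within $L+1$ steps. Consider the orbit of a ready point. It stops before using rule (4) if $e$ is not an integer, if $e\ge2s$, or if $n_e=0$. In the remaining case, $e$ and the contents of $l$ and $r$ describe a non-halting configuration of $\mathcal M$. Rules (1) and (2) find the block $1^{n_e}0$ of $\mathbf w$, and rule (3) reads off the new state and the action. These steps number at most $L$. Rule (4) then gives a ready point describing the next configuration, provided that its pop is defined. This proviso always holds when $l$ and $r$ belong to the Cantor set.

If $\mathcal M$ is mortal, it follows that there is $n\ge1$ such that every orbit of $f$ stops within $n$ steps. Adjacent points have the same terminal point, so $\Delta(\Gamma)\le2n$. If $\mathcal M$ is not mortal, code a configuration from which it never halts by a ready point $x$ with $l,r$ in the Cantor set and $t=1$. Then $f^n(x)$ is defined for every $n$. Since $t$ changes by a factor of at most $2$ along an edge, $d_\Gamma(x,f^n(x))=n$. Thus $\Delta(\Gamma)=\infty$.
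\end{proof}

\begin{thm}\label{undecidable}
There is an integer $N_0$ such that the following hold for every $N\ge N_0$. Let $\mathcal L_N$ be the set of three-step nilpotent Lie brackets on $\R^N$ with rational structure constants, and for $\g\in\mathcal L_N$ let $G$ be the corresponding simply connected group.
\begin{enumerate}
\item[{\rm(i)}] The set of $\g\in\mathcal L_N$ with $K(M(C^*(G)))<\infty$ is recursively enumerable but not recursive. The same is true of the set with $\Orc(C^*(G))<\infty$.
\item[{\rm(ii)}] There is no computable function $b:\mathcal L_N\to\mathbb N$ such that $K(M(C^*(G)))\le b(\g)$ whenever $K(M(C^*(G)))$ is finite.
\end{enumerate}
\end{thm}

\begin{proof}
(i) From the structure constants one can write down first-order formulas for $R_G$, $(R_G)^n$ and $(R_G)_n$. By (S1), the transitivity of each of these relations is decidable. Testing $n=1,2,\dots$ in turn, and using Theorem~\ref{criterion} and the equality $\Orc(C^*(G))=\Delta(R_G)$, we see that both sets are recursively enumerable.

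Given a Turing machine $\mathcal M$, Lemma~\ref{machine} and Theorem~\ref{universal} allow us to compute a rational three-step nilpotent Lie algebra, of dimension at most some absolute constant $N_0$, for which each of the two constants is finite exactly when $\mathcal M$ is mortal. Add an abelian direct summand to make the dimension equal to $N$. This replaces $R_G$ by its product with a diagonal relation, and so changes neither $\Orc(C^*(G))$ nor $\cOrc(G)$. A decision procedure for either set would therefore decide mortality, contradicting Hooper's theorem.

(ii) Suppose that $b$ exists, and put $n=2b(\g)+2$. By Theorem~\ref{criterion} and \eqref{transitive}, $K(M(C^*(G)))$ is finite if and only if $(R_G)_n$ is transitive. This condition is decidable, contradicting (i).
\end{proof}

We have made no attempt to optimize $N_0$ or the upper bounds in Theorems \ref{criterion} and \ref{twostep}, and we do not know whether nine is the least dimension in which $K(M(C^*(G)))$ can be infinite for a nilpotent Lie group. The step, however, is best possible in Theorems \ref{nine}, \ref{universal} and \ref{undecidable}, by Theorem~\ref{twostep}.

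\end{document}
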